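\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Products of point stabilizers by averaging]{Primitive groups are short
products of point stabilizers: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, using only linear algebra, that a finite non-regular primitive
permutation group of degree $n$ is a product of $1+\lceil 2\log _{2}n\rceil$
point stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

If the conjugates of a subgroup $H$ generate a group\footnote{Groups are
finite and act on the right. Logarithms are taken to base $2$.} $G$, then $G$
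is a setwise product of such conjugates, and it is natural to ask how many
factors are needed. Liebeck, Nikolov and Shalev \cite{LNS,LNS2} conjectured
that $O(\log |G|/\log |H|)$ factors suffice when $G$ is non-abelian simple.
This has since been proved by Gill, Lifshitz, Pyber and Szab\'{o} \cite{GLPS}
and Lifshitz \cite{Lifshitz}. For a primitive permutation group $G$ of degree
$n$ with point stabilizer $H\neq 1$, Garonzi, Levy, Mar\'{o}ti and Simion
\cite{GLMS} proved that $c\log n$ factors suffice, where $c$ is an unspecified
universal constant. Their proof treats the O'Nan--Scott types one at a time,
and it depends on the classification of finite simple groups through several
deep results, among them those of \cite{GM,LNS,LNS2}.

We give a short proof of the theorem of \cite{GLMS} which has no case
distinctions and quotes nothing deeper than the spectral theorem for real
symmetric matrices. It also makes the constant explicit:

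\begin{maintheorem}\label{Th_Main}
Let $G$ be a primitive permutation group of degree $n$ whose point stabilizer
$H$ is non-trivial. Then $G$ is a product of $1+\lceil 2\log n\rceil$
conjugates of $H$. In particular, at most $4\log n$ conjugates are needed.
\end{maintheorem}

The bound is asymptotically within a factor of $2$ of the best possible bound
in terms of $n$. Indeed, the dihedral group of odd prime degree $p$ has order
$2p$ and point stabilizers of order $2$, so it needs at least $1+\log p$
factors (see \cite{GL} for the exact number). For the affine, diagonal and
twisted wreath types, the constructions of \cite{GLMS} give a leading
coefficient smaller than ours.

The idea is as follows. Since two point stabilizers generate $G$, a point
stabilizer fixes at most half of the dimensions of any $G$-module without
non-zero fixed vectors. This forces the average over a well chosen point
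stabilizer to halve the squared distance of a given distribution from the
uniform one. After about $2\log n$ such steps no point can be missed.

The ingredients have precedents. Bounding a fixed space by means of a few
generating conjugates is a standard device; see for instance \cite{GS}.
Reading off the eigenvalues of a conjugation-invariant average from traces is
familiar from random walks on groups \cite{DS}. The closest method is that of
\cite{GLPS,Lifshitz}, where a good conjugate is found by averaging an
$L^{2}$-norm over all conjugates, and the average is estimated using character
bounds for simple groups. Our observation is that for a point stabilizer of a
primitive group the fixed space bound is all the input that such an argument
requires. No result of these papers is used below.

\section{Preliminaries}

From now on $G$ is a primitive permutation group on a set $\Omega$ of size
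$n$, and $H=G_{\alpha }\neq 1$ is the stabilizer of a point
$\alpha \in \Omega$. Thus $n\geq 2$ and $H$ is a maximal subgroup of $G$.

\begin{notation}
Let $V$ be the real inner product space with orthonormal basis
$\{e_{\omega }:\omega \in \Omega \}$, on which $G$ acts by
$e_{\omega }g=e_{\omega ^{g}}$. Let $V_{0}$ be the $G$-invariant subspace of
vectors with coordinate sum $0$. For a subgroup $K\leq G$ and a $G$-invariant
subspace $W\leq V$, write $C_{W}(K)$ for the space of vectors of $W$ fixed by
$K$. Finally, define the operator $P_{K}$ on $V$ by
\[
vP_{K}:=\frac{1}{|K|}\sum_{k\in K}vk .
\]
\end{notation}

The operator $P_{K}$ is symmetric, because the transpose of $k$ is $k^{-1}$.
It maps $W$ into $C_{W}(K)$ and is the identity on $C_{W}(K)$. Hence it acts
on $W$ as the orthogonal projection onto $C_{W}(K)$, and so
\begin{equation}\label{Eq_Projection}
\tr (P_{K}|_{W})=\dim C_{W}(K),\qquad
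\Vert vP_{K}\Vert ^{2}=\langle vP_{K},v\rangle \quad (v\in V).
\end{equation}

The next lemma is the only place where we need $H$ to be maximal and
non-trivial.

\begin{lemma}\label{Lem_HalfDimension}
If $W$ is a $G$-invariant subspace of $V_{0}$, then
$\dim C_{W}(K)\leq \frac{1}{2}\dim W$ for every conjugate $K$ of $H$.
\end{lemma}

\begin{proof}
The point stabilizers are non-trivial and have trivial intersection, so
$K^{g}\neq K$ for some $g\in G$. As $K$ and $K^{g}$ are distinct maximal
subgroups, they generate $G$. By transitivity, a vector fixed by $G$ has all
its coordinates equal, so it is zero if it lies in $V_{0}$. Therefore
\[
C_{W}(K)\cap C_{W}(K^{g})=C_{W}(G)=0 .
\]
The subspaces $C_{W}(K)$ and $C_{W}(K^{g})=C_{W}(K)g$ of $W$ have the same
dimension, and the claim follows.
\end{proof}

\section{$G$ is a primitive permutation group of arbitrary type}

\begin{proposition}\label{Prop_Reach}
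Set $m:=\lceil 2\log n\rceil$. There are conjugates $H_{1},\ldots ,H_{m}$ of
$H$ such that every point of $\Omega$ has the form
$\alpha ^{h_{1}\cdots h_{m}}$ with $h_{i}\in H_{i}$ for $1\leq i\leq m$.
\end{proposition}

The conjugates will be chosen one at a time, by means of the following lemma.

\begin{lemma}\label{Lem_HalfNorm}
For every $v\in V_{0}$ there is a conjugate $K$ of $H$ such that
$\Vert vP_{K}\Vert ^{2}\leq \frac{1}{2}\Vert v\Vert ^{2}$.
\end{lemma}

\begin{proof}
Consider the symmetric operator
\[
Q:=\frac{1}{|G|}\sum_{g\in G}P_{H^{g}}
=\frac{1}{|G|}\sum_{g\in G}g^{-1}P_{H}\,g
\]
on $V_{0}$. Let $\lambda$ be an eigenvalue of $Q$, with eigenspace
$W\leq V_{0}$. Since $Q$ commutes with $G$, the subspace $W$ is
$G$-invariant. By \eqref{Eq_Projection} and Lemma \ref{Lem_HalfDimension},
\[
\lambda \dim W=\tr (Q|_{W})=\frac{1}{|G|}\sum_{g\in G}\dim C_{W}(H^{g})
\leq \frac{1}{2}\dim W .
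\]
So every eigenvalue of $Q$ is at most $\frac{1}{2}$. Now
\eqref{Eq_Projection} and the spectral theorem give
\[
\frac{1}{|G|}\sum_{g\in G}\Vert vP_{H^{g}}\Vert ^{2}=\langle vQ,v\rangle
\leq \frac{1}{2}\Vert v\Vert ^{2},
\]
and some term of the sum is no larger than the average.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{Prop_Reach}}]
Set $u:=\sum_{\omega \in \Omega }e_{\omega }$ and $v_{0}:=ne_{\alpha }-u$.
Then $v_{0}\in V_{0}$ and $\Vert v_{0}\Vert ^{2}=n(n-1)$. For $i=1,\ldots ,m$
in turn, use Lemma \ref{Lem_HalfNorm} to choose a conjugate $H_{i}$ of $H$
such that $v_{i}:=v_{i-1}P_{H_{i}}\in V_{0}$ satisfies
$\Vert v_{i}\Vert ^{2}\leq \frac{1}{2}\Vert v_{i-1}\Vert ^{2}$. Since
$2^{m}\geq n^{2}$, we get $\Vert v_{m}\Vert <1$, so all coordinates of
$u+v_{m}$ are positive. On the other hand, $G$ fixes $u$, whence
\[
u+v_{m}=ne_{\alpha }P_{H_{1}}\cdots P_{H_{m}}
=\frac{n}{|H|^{m}}\sum_{h_{1}\in H_{1},\ldots ,h_{m}\in H_{m}}
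e_{\alpha ^{h_{1}\cdots h_{m}}} .
\]
Thus every basis vector $e_{\omega }$ occurs in the last sum.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th_Main}}]
Take $H_{1},\ldots ,H_{m}$ as in Proposition \ref{Prop_Reach}, and let
$g\in G$. Then $\alpha ^{g}=\alpha ^{h_{1}\cdots h_{m}}$ for some
$h_{i}\in H_{i}$, that is, $g\in Hh_{1}\cdots h_{m}$. Hence
\[
G=HH_{1}\cdots H_{m},
\]
and the number of factors is $1+\lceil 2\log n\rceil <2+2\log n\leq 4\log n$.
\end{proof}

\end{document}
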